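\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\Gm}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Rp}{{\mathbb R}_{\ge 0}}
\title{\Large On the regularity of isotropic solutions of the Boltzmann equation for Bose-Einstein particles after condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

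\begin{document}
\maketitle

\begin{abstract}
This paper deals with isotropic measure-valued solutions of the spatially homogeneous Boltzmann equation for Bose-Einstein particles with hard sphere interaction. At low temperature they blow up and form a Dirac mass at zero energy in finite time, and it has been an open question whether they develop other singularities. We prove that they do not. For every conservative solution, the singular part carried by positive energies is non-increasing in norm and decays exponentially. Hence regular initial data give, for all time, a density plus a condensate. If the initial density is bounded, the density stays bounded away from zero energy on every finite time interval. If it is also Lipschitz, the density is locally H\"older continuous of every order less than one and satisfies the kinetic equation of the condensate--normal fluid model pointwise, for all time. There is no restriction on the temperature or on the size of the data.
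\end{abstract}

\begin{center}\section{Introduction}\end{center}

A dilute, spatially homogeneous gas of bosons with hard sphere interaction is described by the equation of Nordheim \cite{N} and Uehling and Uhlenbeck \cite{UU}:
\begin{equation}\label{BE}
\frac{\p f}{\p t}=\frac1{(4\pi)^2}\int_{{\mathbb R}^3\times{\mathbb S}^2}|({\bf v}-{\bf v}_*)\cdot\omega|\big(f'f_*'(1+f+f_*)-ff_*(1+f'+f_*')\big)\dd\omega\,\dd{\bf v}_* .
\end{equation}
Here $f,f_*,f',f'_*$ are the values of the number density at the velocities ${\bf v}$, ${\bf v}_*$, ${\bf v}'={\bf v}-(({\bf v}-{\bf v}_*)\cdot\omega)\omega$ and ${\bf v}'_*={\bf v}+{\bf v}_*-{\bf v}'$. We consider isotropic solutions, which depend on ${\bf v}$ through the energy $x=|{\bf v}|^2/2$. For anisotropic data see \cite{BrE,LiLu}.

Lu \cite{Lu04} constructed global isotropic solutions for all data of finite mass and energy, as measures $F_t$ in the variable $x$. Blow-up and condensation in finite time were established in \cite{EV1,EV2,Lu13,Lu14}, and strong convergence to equilibrium in \cite{CL}. The influence of the interaction potential is studied in \cite{Cai,CL2,LuoLiu}. In the physical literature \cite{ST,LLPR,Sp} the evolution past the blow-up time is described by the ansatz
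\begin{equation}\label{ansatz}
\dd F_t(x)=f(x,t)\sqrt x\,\dd x+n(t)\dt(x)\dd x,\qquad f(\cdot,t)\ \text{continuous on }(0,\infty),
\end{equation}
which turns Eq.(\ref{BE}) into a system for the normal fluid $f$ and the condensate $n$. Spohn \cite[Section 3 and Appendix C]{Sp} takes (\ref{ansatz}) as a postulate, and points out that it is not known whether Lu's solutions solve the resulting system. To our knowledge it was not even known that smooth data cannot produce atoms, or a singular continuous part, at positive energies.

The closest result is in \cite{Lu14}: a solution with regular data is regular as long as $\int x^{-1/2}\dd F_t$ remains bounded. This condition fails as soon as there is a condensate. Solutions that are singular at $x=0$ and continuous elsewhere were constructed locally in time, for data with a prescribed singularity, in \cite{EMV} (without the collisions that involve the condensate) and in \cite{E} (with only those collisions). The global solutions of the latter model obtained in \cite{CE} are again measures. Here we prove (\ref{ansatz}) and the equation for $f$, globally in time and for every solution with bounded Lipschitz data.

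We first fix the notation. Let ${\cal B}_1^+(\Rp)$ be the set of positive Borel measures $F$ on $\Rp$ with $\|F\|_1=\int(1+x)\dd F<\infty$. Put $M_p(F)=\int x^p\dd F$. The mass and the energy are $N(F)=M_0(F)$ and $E(F)=M_1(F)$. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum. With $x_*=(y+z-x)_+$ let
$$W(x,y,z)=\frac{\min\{\sqrt x,\sqrt{x_*},\sqrt y,\sqrt z\}}{\sqrt{xyz}}\qquad\text{if } xyz>0 .$$
Let $W(0,y,z)=1/\sqrt{yz}$ if $yz>0$, let $W(x,0,z)=W(x,z,0)=1/\sqrt{xz}$ if $z>x>0$, and let $W=0$ in the remaining cases. Define
$${\cal K}[\vp]=W(x,y,z)\big(\vp(x)+\vp(x_*)-\vp(y)-\vp(z)\big),\qquad {\cal J}[\vp](y,z)=\frac12\int_0^{y+z}{\cal K}[\vp]\sqrt x\,\dd x .$$

\begin{definition}[\cite{Lu04,CL}]\label{def}
A family $\{F_t\}_{t\ge0}\subset{\cal B}_1^+(\Rp)$ is a conservative measure-valued isotropic solution of Eq.(\ref{BE}) if $N(F_t)$ and $E(F_t)$ are constant and, for every $\vp\in C^{1,1}_b(\Rp)$, the function $t\mapsto\int\vp\,\dd F_t$ is $C^1$ and
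$$\frac{\dd}{\dd t}\int\vp\,\dd F_t=\int_{\Rp^2}{\cal J}[\vp]\,\dd^2F_t+\int_{\Rp^3}{\cal K}[\vp]\,\dd^3F_t ,$$
where $\dd^2F_t$ and $\dd^3F_t$ are the product measures.
\end{definition}

By \cite{Lu04} such a solution exists for every $F_0\in{\cal B}_1^+(\Rp)$. Below, ``solution'' always refers to Definition \ref{def}, with $N=N(F_0)>0$ and $E=E(F_0)>0$.

\medskip
{\bf Regular-Singular Decomposition.} Every solution can be written uniquely as
\begin{equation}\label{dec}
\dd F_t(x)=f(x,t)\sqrt x\,\dd x+n(t)\dt(x)\dd x+\dd\sigma_t(x),
\end{equation}
where $n(t)=F_t(\{0\})$, and $\sigma_t\ge0$ is carried by a Lebesgue null subset of $(0,\infty)$.

\medskip
{\bf Two-Component Model.} Up to the normalization of $n$, the equation for the normal fluid in \cite{ST,LLPR,Sp} is $\p_tf={\cal C}_4(f)+n\,{\cal C}_3(f)$. Writing $f_y=f(y)$, etc., the operators are
\begin{align*}
{\cal C}_4(f)(x)&=\int_{\Rp^2}W(x,y,z)\big[f_yf_z(1+f_x+f_{x_*})-f_xf_{x_*}(1+f_y+f_z)\big]\sqrt{yz}\,\dd y\,\dd z,\\
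\sqrt x\,{\cal C}_3(f)(x)&=\int_0^x\big[f_yf_{x-y}-f_x(1+f_y+f_{x-y})\big]\dd y+2\int_0^\infty\big[f_{x+y}(1+f_x+f_y)-f_xf_y\big]\dd y .
\end{align*}

Our starting point is the following result for a different class of collision kernels.

\begin{theorem}[\cite{Cai}]\label{thCai}
Replace the hard sphere kernel by that of a balanced potential of order $\eta\ge1$ in the sense of \cite{Cai}. Then $F_t(\{0\})\le e^{ct}F_0(\{0\})$ for every solution. If $\eta\ge3/2$, and $F_0$ is absolutely continuous with $M_{-1/2}(F_0)<\infty$, then $F_t$ is absolutely continuous for all $t$.
\end{theorem}

The key step in \cite{Cai} is to order the three energies in the cubic term and to pair each collision with the one in which the two smallest energies are exchanged. The most singular contributions cancel, a second difference at the largest energy remains, and one concludes that a condensate can only grow from a seed. (The symmetrization itself goes back to \cite{Lu13,EV1,CL}, where it is used to produce condensation.) For hard spheres that conclusion is false at the origin. We show that the same cancellation gives a ``no seed, no singularity'' principle everywhere else. We read the second difference as a symmetric jump of the most energetic particle. Such a jump keeps its mean energy, and its outcome can be irregular only if all three particles come from the irregular part of $F_t$. The irregular part therefore cannot gain energy, and the condensate has none to give.

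\begin{assumption}\label{ass}
$\sigma_0=0$, and $f_0=f(\cdot,0)$ satisfies $f_0(x)\le A(1+x^{-p_0})$ on $(0,\infty)$ for some $A\ge1$, $p_0\ge0$. The value $n(0)\ge0$ is arbitrary.
\end{assumption}

{\bf Main Results.} We prove three theorems.

\begin{theorem}\label{thA}
There is $c=c(N,E)>0$ such that every solution satisfies
$$\|\sigma_t\|_1\le\|\sigma_s\|_1\exp\Big(-\int_s^tM_{1/2}(F_\tau)\dd\tau\Big)\le e^{-c(t-s-1)}\|\sigma_s\|_1\qquad\forall\,0\le s\le t .$$
In particular, if $\sigma_0=0$ then $\sigma_t=0$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{thB}
Let $F_t$ be a solution satisfying Assumption \ref{ass}. For every $T<\infty$ there is $C=C(N,E,A,p_0,T)$ such that, for all $t\in[0,T]$,
$$f(x,t)\le\exp\big(C\log^3(e+1/x)\big)\qquad\text{for a.e. }x>0 .$$
\end{theorem}

\begin{theorem}\label{thC}
In addition to Assumption \ref{ass}, let $f_0$ be locally Lipschitz on $(0,\infty)$ with $|f_0'(x)|\le A(1+x^{-p_0})$. Then the density of every solution has a version $f\in C((0,\infty)\times[0,\infty))$ such that
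$$\sup_{t\le T}\|f(\cdot,t)\|_{C^\alpha([a,\infty))}<\infty\qquad\forall\,a>0,\ T<\infty,\ 0<\alpha<1 .$$
The integrals defining ${\cal C}_4(f)$ and ${\cal C}_3(f)$ converge absolutely, and for all $x>0$ and $t\ge0$
\begin{equation}\label{system}
f(x,t)=f_0(x)+\int_0^t\big[{\cal C}_4(f)+n\,{\cal C}_3(f)\big](x,\tau)\,\dd\tau,\qquad n(t)=N-\int_0^\infty f(y,t)\sqrt y\,\dd y .
\end{equation}
\end{theorem}

\begin{remark}
(1) By Theorem \ref{thB}, the blow-up found in \cite{EV1,EV2} takes place only at $x=0$, and no other blow-up point appears later.

(2) The hypothesis $\sigma_0=0$ cannot be dropped, since the Example in \cite[Section 2]{Cai} gives hard sphere solutions that have atoms at all positive integers for all $t>0$.

(3) We do not address uniqueness or the exact profile of $f$ at $x=0$. Accordingly, $n$ is determined in (\ref{system}) by the mass balance, rather than by the formula for $n'(t)$ in \cite{Sp}, which presupposes such a profile.
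\end{remark}

Section 2 contains the decomposition of the collision integrals and a Kato type inequality. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections 3, 4 and 5 respectively. The proofs use only Definition \ref{def} and standard real analysis.

\begin{center}\section{Decomposition of the Collision Integrals and a Kato Type Inequality}\end{center}

We often omit the time variable, and we denote by $u$ the energy at which the equation is evaluated. Fix an even smooth probability density $\rho$ supported in $[-1,1]$, and let $\rho_h=h^{-1}\rho(\cdot/h)$. In (\ref{dec}) we take the jointly Borel version $f(u,t)=\limsup_ju^{-1/2}(\rho_{1/j}*F_t)(u)$.

\medskip
{\bf The quadratic term.} On $(0,y+z)$ the function $u\mapsto W(u,y,z)\sqrt u$ is unimodal, symmetric about the midpoint, and at most $(y\vee z)^{-1/2}\le\sqrt{2/u}$. Its integral is $\nu(y,z)=(y\vee z+\frac13(y\wedge z))/\sqrt{y\vee z}$, with $\nu(0,0)=0$. Hence
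$$\int{\cal J}[\vp]\dd^2F=\int\vp q\,\dd u-\int\vp\ell\,\dd F,\quad q(u)=\int W(u,y,z)\sqrt u\,\dd^2F,\quad \ell(u)=\int\nu(u,z)\dd F(z),$$
and
\begin{equation}\label{ql}
\begin{gathered}
q(u)\le N^2\sqrt{2/u},\qquad \int(1+\sqrt u)q\,\dd u\le C(N,E),\\
M_{1/2}(F)\le\ell(u)\le\tfrac43\big(N\sqrt u+\sqrt{NE}\big),\qquad|\ell'(u)|\le N/\sqrt u .
\end{gathered}
\end{equation}

{\bf The cubic term.} On the set $\{0\le x\le y\le z,\ y>0\}$ define
$$d=y-x,\qquad\bar x=(x+y-z)_+,\qquad\kappa=\sqrt{\bar x/x}\in[0,1],\qquad\dd\Pi=\frac{\chi\,\dd^3F}{\sqrt{yz}} .$$
Here $\kappa=0$ if $x=0$, and $\chi=2,1,\frac13$ according as $x,y,z$ take three, two or one distinct values. Put $\Delta_d\vp(z)=\vp(z+d)+\vp(z-d)-2\vp(z)$ and
$$\Gm^+[\vp]=\vp(z+d)+\vp(z-d)+\kappa\vp(\bar x),\qquad\Gm^-[\vp]=\kappa\vp(x)+\kappa\vp(y)+(2-\kappa)\vp(z),$$
\begin{equation}\label{Gam}
\Gm[\vp]=\Gm^+[\vp]-\Gm^-[\vp]=\Delta_d\vp(z)+\kappa\big(\vp(z)+\vp(\bar x)-\vp(x)-\vp(y)\big).
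\end{equation}

\begin{lemma}\label{lsym}
{\rm(a)} For every bounded Lipschitz $\vp$ we have $|\Gm[\vp]|\le2y\,{\rm Lip}(\vp)$ and
\begin{equation}\label{weak}
\int\vp\,\dd(F_t-F_s)=\int_s^t\Big(\int\Gm[\vp]\dd\Pi+\int\vp q\,\dd u-\int\vp\ell\,\dd F\Big)\dd\tau .
\end{equation}

{\rm(b)} If $\vp$ is convex, then $\Gm[\vp]\ge\Delta_d\vp(z)\ge0$.

{\rm(c)} With $C=C(N,E,T)$, for all $r>0$,
$$\int_0^T\!\!\int|\Gm[\sqrt u\,]|\dd\Pi\,\dd t\le C,\quad\int_0^T\!\!\int|\Gm[\sqrt{u\wedge r}\,]|\dd\Pi\,\dd t\le C\sqrt r,\quad\int_0^T\!\!\int|\Gm[u\wedge r]|\dd\Pi\,\dd t\le Cr .$$
\end{lemma}

\begin{proof}
${\cal K}[\vp]$ is symmetric in its last two arguments and vanishes if two arguments are zero. For $x\le y\le z$ with $y>0$, the definition of $W$ gives
$${\cal K}[\vp](x,y,z)+{\cal K}[\vp](y,x,z)=\frac{\Delta_d\vp(z)}{\sqrt{yz}},\qquad{\cal K}[\vp](z,x,y)=\frac{\Gm[\vp]-\Delta_d\vp(z)}{\sqrt{yz}} .$$
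Summing over permutations we get $\int{\cal K}[\vp]\dd^3F=\int\Gm[\vp]\dd\Pi$. If $\kappa>0$, then $x-\bar x=z-y<x$. This gives (b), and also $|\Gm[\vp]|\le2(d+x){\rm Lip}(\vp)$. Since $\int y\,\dd\Pi\le N^3$, (\ref{weak}) extends from smooth to Lipschitz $\vp$ by dominated convergence.

For (c), let $\omega$ be one of the three concave functions and apply (\ref{weak}) to $\min\{\omega,ju,j\}$. By (b) and Fatou's lemma,
$$\int_0^T\!\!\int|\Gm[\omega]|\dd\Pi\,\dd t\le\int\omega\,\dd F_0+\int_0^T\!\!\int\omega q\,\dd u\,\dd t ,$$
and (\ref{ql}) completes the proof.
\end{proof}

{\bf Small and large jumps.} Let $\dd\mu=2\cdot\one_{\{x<y\}}y^{-1/2}\dd F(x)\dd F(y)$. This measure may be infinite, but
\begin{equation}\label{mu}
\int\sqrt d\,\dd\mu\le N^2 .
\end{equation}
For $0<\vep<1$ define the symmetric, translation invariant operator
$$\cM^\vep\vp(u)=\int_{y\le\vep}\Delta_d\vp(u)\,\dd\mu .$$
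If $\vp=0$ on $(-\infty,2\vep]$, then $\int_{y\le\vep}\Gm[\vp]\dd\Pi=\int u^{-1/2}\cM^\vep\vp\,\dd F$. Indeed, $\kappa>0$ and $y\le\vep$ force $z<2\vep$, while $\Delta_d\vp(z)\ne0$ forces $z>\vep$.

On $\{y>\vep\}$ the measure $\Pi$ has mass at most $N^3/\vep$. We write
$$\int_{y>\vep}\Gm^+[\vp]\dd\Pi=\int\vp\,\dd P^\vep,\qquad\int_{y>\vep}\Gm^-[\vp]\dd\Pi=\int\vp\lambda^\vep\dd F .$$
The bounded function $\lambda^\vep\ge0$ is obtained by integrating each term of $\Gm^-$ over the two variables at which $\vp$ is not evaluated. Thus
\begin{equation}\label{split}
\p_tF=\cM^\vep(u^{-1/2}F)+P^\vep+q-(\lambda^\vep+\ell)F\qquad\text{on }u>2\vep .
\end{equation}
An equation or inequality ``on $u>a$'' is always tested against nonnegative Lipschitz functions $\psi$ with compact support in $(a,\infty)$, with $\cM^\vep$ moved onto $\psi$, and integrated between any two times. We shall also use Lipschitz $\psi\ge0$ that vanish on $[0,a]$ and are $O(\sqrt u)$. In each such case all terms are integrable at infinity, so dominated convergence allows this.

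If $\sigma_t=0$, then $\dd\Pi=\one_{\{z>y\}}f(z)\dd z\,\dd\mu$, and $P^\vep$ has the density
\begin{equation}\label{p}
p^\vep(u)=\int_{y>\vep}\Big[\one_{\{2y<u+x\}}f(u+x-y)+\big(1\wedge\sqrt{u/x}\big)f(y+|u-x|)\Big]\dd\mu .
\end{equation}

\begin{lemma}\label{lw}
Let $u\ge\vep^{1/3}$ and $c\ge0$. Let $w>0$ satisfy $|(\log w)'|\le\vep^{-1/3}$ on $[u-\vep,u+\vep]$. Then $|\cM^\vep(w-c)_+(u)|\le4N^2\sqrt u\,w(u)$.
\end{lemma}

\begin{proof}
For $d\le\vep$ we have $|w(u\pm d)-w(u)|\le2d\vep^{-1/3}w(u)$. By (\ref{mu}), $\int_{y\le\vep}d\,\dd\mu\le N^2\sqrt\vep$. Finally $\vep^{1/6}\le\sqrt u$.
\end{proof}

The next estimate is a commutator estimate in the spirit of \cite{DL}. For a finite signed measure $V$ of total variation $\|V\|$, and for $h\le\vep/2$ and $u>\vep$, let
\begin{equation}\label{ch}
c^h(u)=\rho_h*(u^{-1/2}V)-u^{-1/2}\rho_h*V=\int\rho_h(u-z)(z^{-1/2}-u^{-1/2})\dd V(z).
\end{equation}
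The $L^1(\vep,\infty)$ norms of $c^h/h$ and of $\p_uc^h$ are at most $C\vep^{-3/2}\|V\|$. Since $h\wedge d\le\sqrt{hd}$, (\ref{mu}) gives
\begin{equation}\label{comm}
\|\cM^\vep c^h\|_{L^1(2\vep,\infty)}\le CN^2\vep^{-3/2}\sqrt h\,\|V\| .
\end{equation}

\begin{lemma}\label{Kato}
Let $a\ge2\vep$. Let $V_t=v\sqrt u\,\dd u+\varsigma_t$, $t\in[0,T]$, be signed measures on $(0,\infty)$ with bounded total variation and singular parts $\varsigma_t\ge0$. Suppose that
$$\p_tV=\cM^\vep(u^{-1/2}V)+r+P-\lambda\varsigma\qquad\text{on }u>a .$$
Here the function $r$, the measure $P\ge0$ and the Borel function $\lambda\ge0$ are bounded in $L^1$, in mass and in the sup norm respectively, locally in $u$ and uniformly in $t$. Let $b(u,t)\ge0$ be locally Lipschitz. Then $X=(v-b)_+\sqrt u\,\dd u+\varsigma$ satisfies
$$\p_tX\le\cM^\vep(u^{-1/2}X)+\one_{\{v>b\}}\big(r+\cM^\vep b-\sqrt u\,\p_tb\big)+P-\lambda\varsigma\qquad\text{on }u>a .$$
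\end{lemma}

\begin{proof}
Fix a test function $\psi$. Let $v^h=u^{-1/2}\rho_h*V=v_1^h+v_2^h$, where $v_2^h=u^{-1/2}\rho_h*\varsigma$. On the support of $\psi$, for small $h$,
$$\sqrt u\,\p_tv^h=\cM^\vep v^h+\cM^\vep c^h+\rho_h*(r+P-\lambda\varsigma).$$
Let $\beta\in C^1$ be convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$ on $[\gamma,\infty)$ for some $\gamma>0$. Convexity gives $\beta'(w)\cM^\vep w\le\cM^\vep\beta(w)$ for Lipschitz $w$. Therefore
\begin{align*}
\frac{\dd}{\dd t}\int\psi\,\beta(v^h-b)\sqrt u\,\dd u&\le\int\beta(v^h-b)\cM^\vep\psi\,\dd u\\
&\quad+\int\psi\,\beta'(v^h-b)\big[\cM^\vep b-\sqrt u\,\p_tb+\cM^\vep c^h+\rho_h*(r+P-\lambda\varsigma)\big]\dd u .
\end{align*}
Let $h\to0$ at a fixed time. Then $v_1^h\to v$ a.e.\ and in $L^1_{\rm loc}$, and $v_2^h\to0$ a.e. The two functions
$$\beta(v^h-b)-v_2^h\qquad\text{and}\qquad\big(1-\beta'(v^h-b)\big)v_2^h$$
are bounded in modulus by $|v_1^h|+b+\gamma$. So they converge in $L^1_{\rm loc}$, to $\beta(v-b)$ and to $0$ respectively. It follows that, weakly as measures,
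$$\beta(v^h-b)\sqrt u\to\beta(v-b)\sqrt u+\varsigma,\qquad\beta'(v^h-b)\,\rho_h*(\lambda\varsigma)\to\lambda\varsigma .$$
For $P$ we use $\beta'\le1$, and for $c^h$ we use (\ref{comm}). The other terms converge in $L^1_{\rm loc}$. All integrals are bounded uniformly in $t$ and $h$, so we may pass to the limit after integrating in time. Finally let $\gamma\to0$, so that $\beta'\to\one_{(0,\infty)}$ pointwise.
\end{proof}

\begin{center}\section{Non-creation and Decay of the Singular Part}\end{center}

\noindent{\bf Proof of Theorem \ref{thA}.}
{\bf Step 1.} Let $\Sigma_t$ be the whole singular part of $F_t$, that is, $\sigma_t$ plus the atom at the origin. Let $\Pi_\Sigma$, $P^\vep_\Sigma$, $\lambda^\vep_\Sigma$ be defined as before with $\Sigma$ in place of $F$. Then $\lambda^\vep\ge\lambda_\Sigma^\vep$.

The three points at which $\Gm^+$ evaluates the test function have the form $\pm x\pm y\pm z$. The image of a product measure under such a map is absolutely continuous as soon as one factor is. Hence $P^\vep-P^\vep_\Sigma$ is absolutely continuous.

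Apply Lemma \ref{Kato} to (\ref{split}), with $P=P_\Sigma^\vep$ and with a constant $b$, and let $b\to\infty$. The terms containing $(f-b)_+$ or $\one_{\{f>b\}}$ tend to zero by dominated convergence. For a test function $\psi$ supported in $(2\vep,\infty)$ we obtain
$$\int\psi\,\dd(\sigma_t-\sigma_s)\le\int_s^t\Big(\int u^{-1/2}\cM^\vep\psi\,\dd\sigma+\int_{y>\vep}\Gm[\psi]\dd\Pi_\Sigma-\int\psi\ell\,\dd\sigma\Big)\dd\tau .$$
Now let $\vep\to0$. Since $|\cM^\vep\psi|\le2N^2\sqrt\vep\,{\rm Lip}(\psi)$, Lemma \ref{lsym}(a) gives
\begin{equation}\label{sub}
\int\psi\,\dd(\sigma_t-\sigma_s)\le\int_s^t\Big(\int\Gm[\psi]\dd\Pi_\Sigma-\int\psi\ell\,\dd\sigma\Big)\dd\tau .
\end{equation}
The concave function $u\wedge R$ is the increasing pointwise limit on $\Rp$ of nonnegative $1$-Lipschitz functions with compact support in $(0,\infty)$. By dominated convergence (\ref{sub}) holds for it, and $\Gm[u\wedge R]\le0$. So, by (\ref{ql}), $Y(t)=\int(u\wedge R)\dd\sigma_t$ satisfies
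$$Y(t)+\int_s^tM_{1/2}(F_\tau)Y(\tau)\dd\tau\le Y(s)\qquad\forall\,s\le t .$$
Thus $Y$ is non-increasing, and subdividing $[s,t]$ gives $Y(t)\le Y(s)\exp(-\int_s^tM_{1/2}(F_\tau)\dd\tau)$. Letting $R\to\infty$ we get this bound for the energy of $\sigma_t$. Dividing by $R$ and letting $R\to0$ we get it for the mass.

{\bf Step 2.} It remains to show that $\int_s^{s+1}M_{1/2}(F_\tau)\dd\tau\ge c(N,E)$. Let $\vp_R=(1+u)^{3/4}\wedge R$ and $y\le z$. The probability density $W\sqrt u/\nu$ is a mixture of uniform densities on intervals centered at $(y+z)/2$. Since $\vp_R$ is concave, nonnegative and non-decreasing,
$${\cal J}[\vp_R](y,z)\ge\nu(y,z)\Big(\frac1z\int_0^z\vp_R\,\dd u-\frac{\vp_R(y)+\vp_R(z)}2\Big)\ge-\sqrt z\,(1+y).$$
As $R\to\infty$, the limit of the middle expression is at least $\frac1{14}z^{5/4}-2\sqrt z(1+y)$. The cubic term in (\ref{weak}) is bounded in modulus by $2N^3$. Fatou's lemma therefore gives $\int_s^{s+1}M_{5/4}(F_\tau)\dd\tau\le C(N,E)$. The claim follows from H\"older's inequality
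$$E\le\Big(\int_s^{s+1}M_{1/2}(F_\tau)\dd\tau\Big)^{1/3}\Big(\int_s^{s+1}M_{5/4}(F_\tau)\dd\tau\Big)^{2/3}.\eqno\Box$$

\begin{center}\section{$L^\infty$ Estimate away from the Origin}\end{center}

From now on Assumption \ref{ass} holds, so that $\sigma_t=0$, and $t\in[0,T]$ with $T\ge1$. The constants $C,c>0$, and the meaning of ``small'', depend only on $N,E,A,p_0,T$. For small $a$ we write $Q_3(a)$ for any quantity of the form $\exp(C\log^3(1/a))$.

As in \cite{Cai,Lu14}, we estimate the excess of $f$ over a level that grows in time. There the level grows at the rate $M_{-1/2}(F_t)^2$, which is now infinite. So we use a whole sequence of levels, in the manner of De Giorgi.

The first lemma controls collisions among comparable energies. Its proof, with an exponential test function and logarithmic growth, follows the one-scale estimate of Luo and Liu \cite{LuoLiu}, who use it to prove condensation.

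\begin{lemma}\label{llog}
Let $\gamma=2^{-14}$ and $\Lambda_\dt(t)=\iint_{\gamma\dt<y<z<2y/\gamma}f(y,t)f(z,t)\dd y\,\dd z$. For small $\dt$,
$$\int_0^T\Lambda_\dt(t)\dd t\le C\log^3(1/\dt).$$
\end{lemma}

\begin{proof}
Let $m_r=F([r,2r))$. Then $\Lambda_\dt\le C\sum m_r^2/r$, where the sum is over dyadic $r>\gamma\dt/2$. It suffices to show that $\int_0^Tr^{-1}m_r^2\,\dd t\le C\log^2(1/r)$ for small $r$.

Put $s=r/(4\log(1/r))$, $\vp(u)=e^{-u/s}$ and $Y=\int\vp\,\dd F$. Note that $\vp(r)=r^4$. Since $\vp$ decreases and $\sqrt u$ increases, Chebyshev's integral inequality gives $N\int\vp\sqrt u\,\dd F\le Y\sqrt{NE}$. Hence $\int\vp\ell\,\dd F\le CY$.

We have $F([0,2E/N])\ge N/2$ and $F([0,s))\le eY$. So either $Y\ge N/(4e)$, or $F([s,2E/N])\ge N/4$. In the second case $q(u)\ge c\sqrt u$ on $(0,s)$. In both cases Lemma \ref{lsym} gives $Y'+CY\ge cs^{3/2}$. Consequently $Y(t)\ge r^3$ for $t\ge r$.

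If $x<r\le y\le z<2r$ and $z-y\le s$, then
$$\Gm[\vp]\ge\vp(x+z-y)-2\vp(z)\ge e^{-1}\vp(x)-2r^4 .$$
Elsewhere $\Gm[\vp]\ge0$. Let $I=\iint_{y,z\in[r,2r),\,|y-z|\le s}(yz)^{-1/2}\dd^2F$. For $t\ge r$ we get
$$Y'+CY\ge e^{-1}I\,(Y-7Nr^4)\ge IY/(2e).$$
Since $r^3\le Y\le N$, integration of $(\log Y)'$ yields $\int_r^TI\,\dd t\le C\log(1/r)$. Cutting $[r,2r)$ into at most $2r/s$ intervals of length at most $s$ and using the Cauchy-Schwarz inequality, we find $m_r^2/r\le4(r/s)I=16I\log(1/r)$. The time interval $[0,r]$ contributes at most $N^2$.
\end{proof}

The next proposition is a quantitative form of Theorem \ref{thA}.

\begin{proposition}\label{pbase}
For every small $\dt$ there is a constant $1\le K\le Q_3(\dt)$ such that
$$\sup_{t\le T}\int_0^\infty(\sqrt u-\sqrt{2\dt})_+\,(f(u,t)-K)_+\sqrt u\,\dd u\le C\sqrt\dt .$$
\end{proposition}

\begin{proof}
For $k\ge0$ let
$$K_k(t)=2A\dt^{-p_0-k}\exp\Big(\int_0^t(15N^2+20\Lambda_\dt)\dd\tau\Big),\qquad g_k=(f-K_k)_+ .$$
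Then $g_k(\cdot,0)=0$ on $(\dt,\infty)$. Divide the triples with $y>\dt$ into three classes:
$${\rm I}:\ z>2y;\qquad{\rm II}:\ z\le2y,\ x\le\gamma y;\qquad{\rm III}:\ z\le2y,\ x>\gamma y .$$
Let $\Pi_k$ be the measure on $\{y>\dt\}$ obtained from $\Pi$ by replacing $f$ with $g_k$ in the variable $z$ on class I, in $y,z$ on class II, and in $x,y,z$ on class III. Then $\Pi\ge\Pi_0\ge\Pi_1\ge\cdots$. Let
$$\cS=\{y>\dt,\ x\le\gamma y,\ z\le3y\},$$
a set which contains class II.

{\bf Step 1.} Fix $k\ge1$ and a point $u>2\dt$ with $f(u)>K_k$. We bound the contribution of each class to $p^\dt(u)-\lambda^\dt(u)\sqrt uf(u)$. We shall use
$$\int_\dt^\infty f\,\dd y\le N\dt^{-1/2},\qquad\dt^{-1/2}K_{k-1}\le K_k\sqrt u .$$

Class I contributes the integral, with respect to $\mu$ on $\{y>\dt\}$, of
$$f(u-d)\one_{\{u-d>2y\}}+f(u+d)\one_{\{u+d>2y\}}-2f(u)\one_{\{u>2y\}} .$$
Insert $f(u)=g_k(u)+K_k$ and $f(u\pm d)\le g_k(u\pm d)+K_k$. The constants have a nonpositive sum, except when $x+y<u\le2y$, where one $K_k$ is left over. The pairs with $x>\gamma y$ then cost at most $2K_k\sqrt u\Lambda_\dt$, because $x<u$. For the exceptional pairs with $x\le\gamma y$ we use instead $f(u+d)\le g_{k-1}(u+d)+K_{k-1}$. This costs at most $2N^2K_k\sqrt u$, and the triples $(x,y,u+d)$ concerned lie in $\cS$.

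In the three gain terms of class II we use
\begin{equation}\label{two}
f(y)f(z)\le g_{k-1}(y)g_{k-1}(z)+K_{k-1}\big(f(y)+f(z)\big).
\end{equation}
In each of the last two terms one variable carries Lebesgue measure, and we replace it by $u=\pm x\pm y\pm z$. These terms thus contribute at most $12N^2K_k\sqrt u$. In the losses at $y$ and $z$ we use $f(y)f(z)\ge g_k(y)g_k(z)$. The loss at $x$ is dropped.

On class III we have $\dd\Pi=2\sqrt xf_xf_yf_z\,\dd x\,\dd y\,\dd z$. In the gain terms we use
$$f_xf_yf_z\le g_k(x)g_k(y)g_k(z)+K_k(f_xf_y+f_xf_z+f_yf_z).$$
Here $\sqrt x\le\sqrt u$ if $u=z\pm d$, and $\kappa\sqrt x=\sqrt u$ if $u=\bar x$. So the terms with $K_k$ contribute at most $18K_k\sqrt u\Lambda_\dt$. In the losses we use $f\ge g_k$.

Finally $q(u)\le N^2K_k\sqrt u$. All these costs add up to at most $\sqrt u\,K_k'(t)$.

{\bf Step 2.} Apply Lemma \ref{Kato} to (\ref{split}) with $\vep=\dt$ and $b=K_k$. As test function take $\psi=\sqrt u-\omega$, where $\omega=\sqrt{u\wedge2\dt}$. The losses retained in Step 1 vanish where $f(u)\le K_k$, and the gains are nonnegative, so the indicator function can be removed. Since $\Gm^+[\psi]\le3\sqrt z$, we get
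\begin{align*}
\int\psi g_k(t)\sqrt u\,\dd u\le\int_0^t\Big(&\int g_k\cM^\dt\psi\,\dd u+\int\Gm[\psi]\dd\Pi_k\\
&+\int_\cS\sqrt x\,\dd\Pi_k+3\int_\cS\sqrt z\,\dd(\Pi_{k-1}-\Pi_k)\Big)\dd\tau .
\end{align*}
The third term accounts for the dropped loss. By Lemma \ref{lsym}(b), the first term is at most $\int_{y\le\dt}|\Gm[\omega]|\dd\Pi$, and $\Gm[\psi]=-|\Gm[\sqrt u\,]|+|\Gm[\omega]|$. On $\cS$ we have $d\ge z/4$, and hence
$$|\Gm[\sqrt u\,]|\ge\frac{d^2}{4z^{3/2}}\ge\frac{\sqrt z}{64},\qquad\sqrt x\le\frac{\sqrt z}{128}.$$
Put $S_k=\int_0^t\int_\cS\sqrt z\,\dd\Pi_k\dd\tau$. Lemma \ref{lsym}(c) gives $S_0\le C$ and
$$0\le\int\psi g_k(t)\sqrt u\,\dd u\le C\sqrt\dt-\frac{S_k}{128}+3(S_{k-1}-S_k).$$
Multiply by $\theta^k$, where $\theta=1+1/384$, and sum over $1\le k\le m$. Each $S_k$ with $k\ge1$ gets a nonpositive coefficient. Therefore
$$\int\psi g_m(t)\sqrt u\,\dd u\le C\sqrt\dt+C\theta^{-m}.$$
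Choose $m\le C\log(1/\dt)$ with $\theta^{-m}\le\sqrt\dt$, and put $K=K_m(T)$. Lemma \ref{llog} shows that $K\le Q_3(\dt)$.
\end{proof}

\begin{proposition}\label{pL3}
For small $a$ and all $t\le T$, $\|f(t)\|_{L^2(a,\infty)}+\|f(t)\|_{L^3(a,\infty)}\le Q_3(a)$.
\end{proposition}

\begin{proof}
Let $\vep$ be small. Proposition \ref{pbase} with $\dt=\vep^{24}$ gives $K\le Q_3(\vep)$ such that $\int_\vep^\infty(f-K)_+\sqrt u\,\dd u\le\vep^{11}$. We now set
$$K_k=\vep^{-k}Ke^{13N^2t},\qquad g_k=(f-K_k)_+,$$
$$w_k=\exp(u\vep^{-1/3})\wedge\vep^{-9k},\qquad X_k(t)=\int_\vep^\infty w_kg_k\sqrt u\,\dd u .$$
Apply Lemma \ref{Kato} with $b=K_k$, $k\ge1$, and with the test function $\psi=(w_k-3)_+$. Drop all losses, and use (\ref{two}) in all gains with $y>\vep$. As before, $q$ and the terms containing $K_{k-1}$ are absorbed by $\sqrt uK_k'$.

The points $z\pm d$ and $\bar x$ do not exceed $y+z$, so $\Gm^+[\psi]\le3\vep^{-9}w_{k-1}(y)w_{k-1}(z)$. Moreover $\cM^\vep\psi=0$ for $u\le\vep^{1/3}$, and Lemma \ref{lw} applies for larger $u$. Hence
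$$X_k(t)\le3\vep^{11}+4N^2\int_0^tX_k\,\dd\tau+3N\vep^{-10}\int_0^tX_{k-1}^2\,\dd\tau,\qquad X_0\le\vep^{11}.$$
For small $\vep$, Gronwall's lemma and induction give $X_k\le4e^{4N^2T}\vep^{11}\le1$ for all $k$.

Fix $C_1\ge1$ such that $Ke^{13N^2T}\le\exp(C_1\log^3(1/\vep))$ for all small $\vep$. Given a level $\Xi\ge\Xi_a:=\exp(2C_1\log^3(a^{-6}))$, define $\vep\le a^6$ by $\exp(C_1\log^3(1/\vep))=\sqrt\Xi$. Let $k$ be the largest integer with $\vep^{-k}\le\sqrt\Xi$, so that $K_k\le\Xi$. For small $a$ we have $\vep^{-9k}\ge(\vep\sqrt\Xi)^9\ge\Xi^3$ and $\exp(a\vep^{-1/3})\ge\exp(\vep^{-1/6})\ge\Xi^3$. Thus $w_k\ge\Xi^3$ on $(a,\infty)$, and
$$\int_a^\infty(f-\Xi)_+\dd u\le a^{-1/2}\Xi^{-3}\qquad\forall\,\Xi\ge\Xi_a .$$
Since $f^3=6\int_0^\infty\Xi(f-\Xi)_+\dd\Xi$, we obtain $\int_a^\infty f^3\dd u\le a^{-1/2}(3N\Xi_a^2+6)$. The $L^2$ bound follows by interpolation with $L^1$.
\end{proof}

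\noindent{\bf Proof of Theorem \ref{thB}.}
Fix a small $a$. Put $\vep_j=2^{-j}a^6$, $r_j=\vep_j^{1/3}$ and $\cM_j=\cM^{\vep_j}-\cM^{\vep_{j+1}}$. We construct barriers
$$b_0=A_0e^{(4N^2+1)t},\qquad b_{j+1}=A_{j+1}e^{(4N^2+1)t}e^{-(u-a)/(4r_j)}\quad(j\ge0),$$
and we write
$$B_j=b_0+\dots+b_j,\quad g_j=(f-B_j)_+,\quad s_j(u)=\int_{\vep_{j+1}<y\le\vep_j}\big(g_j(u+d)+g_j(u-d)\big)\dd\mu .$$
By (\ref{p}), $p^{\vep_0}\le4N\|f\|^2_{L^2(\vep_0,\infty)}$. So we can choose $A_0\le Q_3(a)$ with $f_0\le A_0$ and $p^{\vep_0}+q\le\sqrt u\,A_0$ on $(a,\infty)$. We show by induction that $A_{j+1}\le Q_3(\vep_j)$ can be chosen so that
\begin{equation}\label{ind}
\int_0^\infty e^{(u-a)/r_j}g_j\sqrt u\,\dd u\le Ne^{4N^2T},\qquad s_j\le\sqrt u\,b_{j+1}\quad\text{on }(a,\infty).
\end{equation}

Assume (\ref{ind}) for all indices less than $j$. On $u>a$, equation (\ref{split}) reads
$$\sqrt u\,\p_tf=\cM^{\vep_j}f+\sum_{i<j}\cM_if+p^{\vep_0}+q-(\lambda^{\vep_0}+\ell)\sqrt uf .$$
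At a point where $f>B_j$ we have $f>B_i$ for $i<j$, and hence $\cM_if\le\cM_iB_i+s_i$. Furthermore, by Lemma \ref{lw},
$$\cM^{\vep_j}B_j+\sum_{i<j}\cM_iB_i=\sum_{i\le j}\cM^{\vep_i}b_i\le4N^2\sqrt u\,B_j .$$
By the induction hypothesis, $p^{\vep_0}+q+\sum_{i<j}s_i\le\sqrt uB_j$. Lemma \ref{Kato} therefore gives $\sqrt u\,\p_tg_j\le\cM^{\vep_j}g_j$ on $u>a$, where $g_j$ vanishes initially.

Test this with $(w-1)_+$, where $w=e^{(u-a)/r_j}\wedge R$. By Lemma \ref{lw}, the quantity $Z=\int wg_j\sqrt u\,\dd u$ satisfies $Z(t)\le N+4N^2\int_0^tZ\,\dd\tau$. Gronwall's lemma and the limit $R\to\infty$ give the first part of (\ref{ind}).

Next we use the Cauchy-Schwarz inequality, the bound $\|g_j\|_{L^2}\le\|g_j\|_{L^1}^{1/4}\|f\|_{L^3}^{3/4}$, and Proposition \ref{pL3}. For $u>a$ they give
$$s_j(u)\le4N\|f\|_{L^2(\vep_{j+1},\infty)}\|g_j\|_{L^2(u-\vep_j,\infty)}\le Q_3(\vep_j)\,e^{-(u-a)/(4r_j)} .$$
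The constant in $Q_3$ does not depend on $j$ or $a$. This completes the induction.

Since $a/r_j\ge\vep_j^{-1/6}$, for $u\ge2a$ and all $j$ we have
$$B_j\le CA_0+C\sum_{i\ge0}Q_3(\vep_i)\exp\big(-\tfrac14\vep_i^{-1/6}\big)\le Q_3(a).$$
By (\ref{ind}), $g_j\to0$ in $L^1(2a,\infty)$. Hence $f\le Q_3(a)$ a.e.\ on $(2a,\infty)$.\hfill$\Box$

\begin{center}\section{H\"older Continuity and the Two-Component Model}\end{center}

We now assume the hypotheses of Theorem \ref{thC}. For $h\le\vep/2$ and $u>\vep$ put
$$f^h=u^{-1/2}\rho_h*F,\qquad v_h=f-f^h,\qquad c^h=\rho_h*f-f^h ,$$
in agreement with (\ref{ch}). Let $H=\sqrt u(\lambda^\vep+\ell)$ and $G=p^\vep+q-Hf$. Subtracting from (\ref{split}) its mollification, we get
\begin{equation}\label{veq}
\sqrt u\,\p_tv_h=\cM^\vep v_h-\cM^\vep c^h+G-\rho_h*G\qquad\text{on }u>3\vep .
\end{equation}
We first prove a weak estimate of $v_h$ in $L^1$, and then improve it by iteration.

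\begin{lemma}\label{lrough}
There is $c>0$ such that, for small $h$ and $\dt=\exp(-c\log^{1/3}(1/h))$,
$$\sup_{t\le T}\int_{3\dt}^\infty(u\wedge1-3\dt)\,|v_h|\sqrt u\,\dd u\le C\dt .$$
\end{lemma}

\begin{proof}
Take $\vep=\dt\ge2h$, $\omega=u\wedge3\dt$, $\psi=u\wedge1-\omega$ and $\zeta=\psi\,{\rm sgn}\,v_h$, with $\zeta=0$ on $(-\infty,3\dt]$. Write $Q_3=Q_3(\dt)$. Apply Lemma \ref{Kato} to $v_h$ and to $-v_h$ with $b=0$, and add the results.

Initially $|v_h|\le Q_3h$ on $(3\dt,\infty)$, and $\int_R^\infty|v_h|\sqrt u\,\dd u\le C/R$. With $R=h^{-1/3}$ we see that the initial term is at most $Q_3h^{1/3}$. The term with $c^h$ is controlled by (\ref{comm}). By unimodality, $q$ has variation at most $C\dt^{-1/2}$ on $(2\dt,\infty)$. Together with the bound on $\ell'$ and the sign of $\ell$, this shows that the quadratic terms contribute at most $Q_3h$. Thus
\begin{equation}\label{r1}
\int\psi|v_h(t)|\sqrt u\,\dd u\le Q_3h^{1/3}+\int_0^t\Big(\int|v_h|\cM^\dt\psi\,\dd u+\int_{y>\dt}\Gm[\zeta-\rho_h*\zeta]\dd\Pi\Big)\dd\tau .
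\end{equation}

Let $k$ be a function on ${\mathbb R}$ that vanishes on $(-\infty,\dt)$ and has total variation $V$. We have $\|k-k(\cdot+s)\|_{L^1}\le|s|V$, $\|c^h\|_{L^1(\dt,\infty)}\le Q_3h$, and $f\le Q_3$ on $(\dt/2,\infty)$. Hence, for any function $\xi$ with $|\xi|\le1$,
\begin{equation}\label{BV}
\Big|\int k\,(\xi-\rho_h*\xi)f-\int k\,\xi\,v_h\Big|\le Q_3hV,\qquad\int|k||v_h|\le2\int|k|f+Q_3hV .
\end{equation}
For $d\le\dt$ we have $\Delta_d\psi(z)\le(d-|z-3\dt|)_+$, which equals $|\Delta_d\omega(z)|$ for $z\ge d$. By the second inequality in (\ref{BV}) and Lemma \ref{lsym}(b),
\begin{equation}\label{r2}
\int|v_h|\cM^\dt\psi\,\dd u\le2\int_{y\le\dt}|\Gm[\omega]|\dd\Pi+Q_3h .
\end{equation}

For the large jumps we share the gain among the three particles in proportion to their losses. Write $(x_1,x_2,x_3)=(x,y,z)$ and
$$L_1=\kappa\psi(x),\quad L_2=\kappa\psi(y),\quad L_3=(2-\kappa)\psi(z),\qquad\vartheta_i=\frac{L_i+\dt^2\one_{\{i=3\}}}{L_1+L_2+L_3+\dt^2}.$$
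Multiply $\Gm^+[\zeta-\rho_h*\zeta]$ by $1=\vartheta_1+\vartheta_2+\vartheta_3$. Apply the first inequality in (\ref{BV}), in the variable $x_i$, to the gain terms carrying $\vartheta_i$ and to the loss term at $x_i$. In each case $\xi(s)=\zeta(\pm s+{\rm const})$, and we use that $\rho$ is even.

The functions $\kappa$ and $\psi$ are monotone in each variable and bounded by $1$, so the coefficients $k$ have variation at most $C\dt^{-4}$. For $i=1$ they vanish when $x\le3\dt$, and they carry the extra factor $\sqrt x\le\sqrt y$. The errors therefore integrate to at most $Q_3h$ over the other two variables.

Let $\Pi^i$ be obtained from $\Pi|_{\{y>\dt\}}$ by replacing $f(x_i)$ with $|v_h(x_i)|$, where for $i=1$ we restrict to $x>3\dt$. Since $\zeta v_h=\psi|v_h|$ and $|\zeta|\le\psi$, we obtain
$$\int_{y>\dt}\Gm[\zeta-\rho_h*\zeta]\dd\Pi\le\sum_{i=1}^3\int\big(\vartheta_i\Gm^+[\psi]-L_i\big)\dd\Pi^i+Q_3h .$$
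By the concavity of $u\wedge1$,
$$\vartheta_i\Gm^+[\psi]-L_i=\vartheta_i(\Gm[\psi]-\dt^2)+\dt^2\one_{\{i=3\}}\le\vartheta_i|\Gm[\omega]|+\dt^2\one_{\{i=3\}} .$$
The mass of $\Pi^3$ is at most $C/\dt$. The second inequality in (\ref{BV}), with $k$ built in the same way from $\vartheta_i\Gm[\omega]$, now gives
\begin{equation}\label{r3}
\int_{y>\dt}\Gm[\zeta-\rho_h*\zeta]\dd\Pi\le2\int_{y>\dt}|\Gm[\omega]|\dd\Pi+C\dt+Q_3h .
\end{equation}
By (\ref{r2}), (\ref{r3}) and Lemma \ref{lsym}(c), the right side of (\ref{r1}) is at most $C\dt+Q_3(\dt)h^{1/3}$. This is at most $C\dt$ if $c$ is small enough.
\end{proof}

Let $Q(a)$ denote any quantity of the form $\exp(C\log^C(1/a))$. From here on the constants may also depend on the H\"older exponents involved. Consider the property
$$({\rm H}_\beta):\qquad\sup_{t\le T}\|f(t)\|_{C^\beta([a,\infty))}\le Q(a)\quad\text{for all small }a .$$
For $\beta=0$ the norm is that of $L^\infty$, so $({\rm H}_0)$ holds by Theorem \ref{thB}.

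\begin{lemma}\label{limp}
Assume $({\rm H}_\beta)$ for some $0\le\beta<1/2$. Let $\vep$ be small, $h\le h'\le\vep/2$ and $1\le m\le\vep^{-1/7}$. If $\sup_{t\le T}\|v_{h'}\|_{L^1(\vep,\infty)}\le\vep2^{-m}$, then
$$\sup_{t\le T}\|v_h\|_{L^\infty(\vep^{1/12},\infty)}\le Q(\vep)\big(\vep^{m/12}+h^{\beta+1/2}+h/h'\big),$$
with $Q$ independent of $h,h',m$.
\end{lemma}

\begin{proof}
Write $Q=Q(\vep)$.

{\bf Step 1.} We estimate the source in (\ref{veq}) for $u>4\vep$. We have $c^h(u)=\int k(u,s)f(u-s)\dd s$ with $k=\rho_h(s)(1-\sqrt{1-s/u})$. The $L^1_s$ norms of $k/h$, $\p_uk/h$ and $\p_sk$ are at most $Q$, and $\int\p_sk\,\dd s=0$. So for $d\le\vep$,
$$|\Delta_dc^h|\le Q\min\{hd^\beta,h^\beta d\}\le Qh^{\beta+1/2}\sqrt d .$$
By (\ref{mu}), $|\cM^\vep c^h|\le Qh^{\beta+1/2}$.

Next we show that $H$ and $q$ are $Q$-Lipschitz on $(2\vep,\infty)$. Put $\kappa_x(s)=\sqrt{(1-s/x)_+}$ for $s>0$, with $\kappa_0=0$. Then
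\begin{align*}
\sqrt u\,\lambda^\vep(u)&=\int_{\vep<y<u}\big(2-\kappa_x(u-y)\big)\dd\mu+2\int_{x<u}\dd F(x)\int_u^\infty\kappa_x(z-u)f(z)\dd z\\
&\quad+2\int_u^\infty f(y)\dd y\int_y^\infty\sqrt{(u+y-z)_+}\,f(z)\dd z,\\
q(u)&=2\int\dd F(y)\int_{y\vee(u-y)}^\infty\min\Big\{1,\sqrt{u/y},\sqrt{(y+z-u)/y}\Big\}f(z)\dd z .
\end{align*}
In the inner integrals $f$ is evaluated only in $(\vep,\infty)$, where $f\le Q$. The convolution of a bounded function with a kernel of bounded variation is Lipschitz. The kernels in $u-y$ or $z-u$ have variation at most $2$, except in the third term of $\sqrt u\lambda^\vep$. There the inner integral has derivative at most $Q\sqrt u$, which is compensated by $\int_u^\infty f\le N/\sqrt u$. The same bound shows that the limits $x<u$ and $y>u$ of the outer integrals contribute at most $CNf(u)$ to the derivative. Also $|\p_u(1\wedge\sqrt{u/y})|\le1/u$. Together with (\ref{ql}) this proves the claim. Since $H\le Q(1+u)$ and $|c^h|\le Qh/u$, it follows that
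$$(q-Hf)-\rho_h*(q-Hf)=-Hv_h+O(Qh).$$

When $u$ moves by at most $h$ in (\ref{p}), the indicator changes on a set of $\mu$-measure at most $Qh$, and $1\wedge\sqrt{u/x}$ changes by at most $Qh$. The set $\{|u-x|\le h\}$ also has $\mu$-measure at most $Qh$. As $\rho$ is even,
$$p^\vep-\rho_h*p^\vep=\int_{y>\vep}\Big[\one_{\{2y<u+x\}}v_h(u+x-y)+\big(1\wedge\sqrt{u/x}\big)v_h(y+|u-x|)\Big]\dd\mu+O(Qh).$$
Both arguments of $v_h$ are at least $u/2$, and for fixed $x$ the variable $y$ runs through an interval. In $\dd\mu=2\cdot\one_{\{x<y\}}f(y)\dd y\,\dd F(x)$ write $f=f^{h'}+v_{h'}$. On $(\vep,\infty)$ the supremum and the variation of $f^{h'}$ are at most $Q/h'$, and the integral of $v_h$ over any subinterval is $O(Qh)$. Integrating by parts, we see that $f^{h'}$ contributes $O(Qh/h')$. For $v_{h'}$ we use the hypothesis. Altogether, on $u>4\vep$,
\begin{equation}\label{src}
\sqrt u\,\p_tv_h=\cM^\vep v_h-Hv_h+r,\qquad|r(u)|\le Q\iota+4N\vep2^{-m}\|v_h\|_{L^\infty(u/2,\infty)},
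\end{equation}
where $\iota=h^{\beta+1/2}+h/h'$.

{\bf Step 2.} Let $u_0=\vep^{1/6}$ and
$$b(u,t)=Q_*e^{(4N^2+2)t}\big((u_0/u)^m+\iota\big).$$
We choose $Q_*$, again of the form $Q(\vep)$, so large that:
\begin{itemize}
\item $|v_h|\le b$ on $[u_0/4,u_0]\times[0,T]$;
\item $|v_h|\le b$ on $[u_0/4,\infty)$ at $t=0$;
\item the term $Q\iota$ in (\ref{src}) is at most $\sqrt u\,b$ for $u\ge u_0/2$.
\end{itemize}
Let $Z=\sup_{t\le T}\|v_h/b\|_{L^\infty(u_0/4,\infty)}$, which is finite, and let $Z'=1\vee(Z/2)$.

For $u>u_0/2$ we have $b(u/2)\le2^mb(u)$. Hence $|r|\le\sqrt u\,b+4N\vep Zb\le2\sqrt uZ'b$. Since $m\le\vep^{-1/7}$, Lemma \ref{lw} gives $\cM^\vep b\le4N^2\sqrt u\,b$ there. By Lemma \ref{Kato} and $H\ge0$, each of the functions $g=(\pm v_h-Z'b)_+$ satisfies $\sqrt u\,\p_tg\le\cM^\vep g$ on $u>u_0/2$.

Test this with a function $\psi$ equal to $0$ on $[0,u_0/2]$ and to $1$ on $[3u_0/4,\infty)$. Then $\cM^\vep\psi$ is supported in $[u_0/4,u_0]$, where $g=0$. So $g=0$ on $(u_0/4,\infty)$. This means $Z\le Z'$, and therefore $Z\le1$. For $u\ge\vep^{1/12}$ we have $u_0/u\le\vep^{1/12}$, and the lemma follows.
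\end{proof}

\noindent{\bf Proof of Theorem \ref{thC}.}
{\bf Step 1.} We show that $({\rm H}_\beta)$ with $0\le\beta<1/2$ implies $({\rm H}_\alpha)$ for every $0<\alpha<\beta+1/2$. Applying this twice, starting from $({\rm H}_0)$, gives $({\rm H}_\alpha)$ for all $\alpha<1$.

Choose $0<\tau<1/2$ with $\alpha<1-\tau$. Write the constant of Lemma \ref{limp} as $\exp(C_*\log^{C_*}(1/\vep))$ with $C_*\ge1$. Let $\theta=1/(5C_*)$ and $s_j=1\wedge(\frac13+j\theta)$, and fix an integer $J$ with $s_{J-1}=1$. For large $L$ and $0\le j\le J$ put
$$h_j=\exp(-\tau^{J-j}L),\qquad\vep_j=\exp(-12^{J-j}L^\theta).$$
Then the constant of Lemma \ref{limp} at $\vep_j$ is at most $\exp(L^{1/4})$. We claim that there are $c_j>0$ such that, for all large $L$,
\begin{equation}\label{boot}
\sup_{t\le T}\|v_{h_j}\|_{L^1(\vep_j,\infty)}\le\exp(-c_jL^{s_j}),\qquad0\le j<J .
\end{equation}
For $j=0$ this follows from Lemma \ref{lrough}. If it holds for $j$, then for large $L$ Lemma \ref{limp} applies with $\vep=\vep_j$, $h'=h_j$, $h=h_{j+1}$ and $m=c_jL^{s_j}$. It gives
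\begin{equation}\label{boot2}
\sup_{t\le T}\|v_{h_{j+1}}\|_{L^\infty(\vep_{j+1},\infty)}\le e^{L^{1/4}}\Big(\exp(-c_jL^{s_j+\theta})+h_{j+1}^{\beta+1/2}+h_{j+1}^{1-\tau}\Big).
\end{equation}
For $R\ge1$ we have $\|v_h\|_{L^1(\vep,\infty)}\le R\|v_h\|_{L^\infty(\vep,\infty)}+CR^{-1/2}$. Optimizing in $R$, we get (\ref{boot}) for $j+1$.

Take $j=J-1$ in (\ref{boot2}) and write $h=e^{-L}$. We find that $\|v_h\|_{L^\infty(a,\infty)}\le h^\alpha$ whenever $L\ge C+\log^{1/\theta}(1/a)$. For the other $h\le a/2$ we have $h^{-1}\le Q(a)$. Since $|c^h|\le Q(a)h$ on $(a,\infty)$, in all cases
$$\|f-\rho_h*f\|_{L^\infty(a,\infty)}\le Q(a)h^\alpha,\qquad0<h\le a/2 .$$
Consider
$$\rho_{h/2}*\rho_{h/2}*f-\rho_h*\rho_h*f=(\rho_{h/2}+\rho_h)*(\rho_{h/2}-\rho_h)*f .$$
On $(2a,\infty)$ this function is bounded by $Q(a)h^\alpha$, and its derivative is bounded by $Q(a)h^{\alpha-1}$. Summation over $h=2^{-i}a$, $i\ge1$, gives $({\rm H}_\alpha)$.

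We now take the continuous version of $f(\cdot,t)$ for each $t$. Since $F_t$ is weakly continuous in $t$, the Arzel\`a-Ascoli theorem shows that $f$ is jointly continuous.

{\bf Step 2.} We verify (\ref{system}). In ${\cal C}_4(f)(x)$ we may assume by symmetry that $y\le z$, so that $z\ge x/2$. The bracket in the integrand equals
$$f_yf_{x_*}(f_z-f_x)+f_yf_z(1+f_x)-f_xf_{x_*}(1+f_z).$$
By $({\rm H}_{1/2})$ and the identity $z-x=x_*-y$, we have $\sqrt{y\wedge x_*}\,|f_z-f_x|\le C_x\sqrt{yx_*}$, with $C_x$ locally bounded on $(0,\infty)$. So the first term is absolutely integrable in the variables $(y,x_*)$, with a bound depending only on $x$, $C_x$ and $N$. The other terms are integrable because $\min\{\sqrt x,\sqrt y,\sqrt{x_*}\}$ absorbs the singularity of $f$ at the origin, and $\int_{x/2}^\infty f\le N\sqrt{2/x}$. In ${\cal C}_3(f)$ the terms that are singular at the origin combine into $f_y(f_{x\pm y}-f_x)$, which is at most $C_x\sqrt yf_y$ in modulus.

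Thus ${\cal C}_4(f)$ and ${\cal C}_3(f)$ converge absolutely and are locally bounded in $x$, uniformly for $t\le T$. By dominated convergence they are continuous in $x$.

Let $\vp\in C_c^\infty((0,\infty))$. If $f$ is replaced by $f\one_{(r,\infty)}$ with $r>0$, all terms are separately integrable, and the linear changes of variables permuting $x,x_*,y,z$ give
$$\int{\cal J}[\vp]\dd^2F+\int{\cal K}[\vp]\dd^3F=\int_0^\infty\vp\,\big[{\cal C}_4(f)+n\,{\cal C}_3(f)\big]\sqrt x\,\dd x .$$
There is no term in $n^2$ or $n^3$, because $W$ vanishes when two of its arguments do. By the above bounds and Lemma \ref{lsym}(a) we may let $r\to0$. Definition \ref{def} then gives the first equation in (\ref{system}) in the sense of distributions in $x$. It holds for every $x>0$, since both sides are continuous. The second equation is the conservation of mass, because $\sigma_t=0$.\hfill$\Box$

\end{document}
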